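\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CV}{\mathrm{LsoCV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\tilde A}
\newcommand{\cd}{\check d}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\nL}[1]{\|#1\|_{L^2}}

\title{A short proof of the asymptotic optimality of\\
leave-subject-out cross-validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For penalized spline fits to longitudinal data, Xu and Huang (2012) proved
that the leave-subject-out cross-validation score is asymptotically
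equivalent to the squared error loss, apart from a term free of the tuning
parameters. We give a short, self-contained proof of their theorem under their
conditions. It rests on a deletion identity, which compares the
leave-subject-out fit with the full fit through the triangle inequality, and
on one elementary variance bound. The argument also gives an explicit
finite-sample inequality, does not need the subject leverages to be balanced,
and covers the approximate criterion used in computation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Spline methods for longitudinal data depend on penalty parameters, which must
be chosen when the correlation among a subject's measurements is unknown. The
leave-subject-out cross-validation (LsoCV) of \citet{RS91} does this by
predicting each subject from all the others. \citet[Theorem~2.2]{XH12}
justified the method by proving that its score tracks the unweighted squared
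error loss. They allow a misspecified working correlation and a growing number
of observations per subject. Our purpose is to give a much simpler proof of
that theorem.

The setting is theirs. There are $n$ independent subjects, and the $i$th has
a response vector $y_i\in\mathbb R^{n_i}$. We condition on the covariates
throughout and write
\[
y_i=\mu_i+\eps_i,\qquad E\eps_i=0,\qquad \cov(\eps_i)=\Sigma_i .
\]
A basis expansion of the mean function gives design matrices $X_i$. The
estimate of $\mu_i$ is $X_i\hat\beta$, where $\hat\beta$ minimizes
\begin{equation}\label{eq:pl}
\sum_{i=1}^n (y_i-X_i\beta)^TW_i^{-1}(y_i-X_i\beta)
+\sum_{k=1}^m\lambda_k\beta^TS_k\beta .
\end{equation}
Here $\lambda_k\ge0$, the penalty matrices $S_k$ are positive semidefinite,
and the $\Sigma_i$ and the working matrices $W_i$ are positive definite. The
$W_i$ are \emph{predetermined}, that is, nonrandom given the covariates, and
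$\lambda=(\lambda_1,\dots,\lambda_m)$ is nonrandom. The means $\mu_i$ are
arbitrary. All of these objects may change with $n$.

For independent scalar responses, \citet{Li87} viewed cross-validation as
Mallows' $C_L$ applied to the delete-one predictions, whose smoother matrix
has zero diagonal, and then compared those predictions with the full fit.
\citet{An91} treated heteroskedastic errors, and \citet{HR12} treated model
averaging. We take our overall plan from this work. Its results do not give
the present theorem, in which the scalar leverages become nonsymmetric blocks
of unbounded dimension and the $W_i$ and $\Sigma_i$ may be ill conditioned.
For clustered data, \citet{GZWZ16} studied model averaging by LsoCV,
\citet{Sh24} identified the expectation of the score for kernel estimators,
and \citet{KMWZ26} used matrices with zero diagonal blocks for inference on
quadratic forms.

The original proof is the only one we know under the conditions of
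\citet{XH12}. It passes from the loss to an unbiased risk estimate, from there
to an approximate criterion $\CV^*$, and from $\CV^*$ to $\CV$. The last step
expands the inverses of diagonal blocks in power series, and each of the last
two steps needs its own bias and variance calculation. Six lemmas support the
argument, three of which are proved in a supplement.

The proof given here uses two lemmas, each proved in a few lines. It needs no
intermediate criterion $\CV^*$, no series expansion and no bias calculation.
Two choices make this possible. First, we leave the classical deletion
identity unsolved, so that the distance between the two fits is bounded by a
small term plus a small multiple of itself. Second, we bound the variance of
an inner product $z^Tf$ in terms of the mean square of $f$. After a rescaling,
that mean square is at most a constant times the total risk in every case we
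need.

Section~\ref{sec:cv} states the conditions and the theorem.
Section~\ref{sec:comp} gives the deletion identity and treats $\CV^*$ as a
by-product. The Appendix contains all the proofs.

\section{Leave-subject-out cross-validation}\label{sec:cv}

Let $\hat\beta^{[-i]}$ minimize \eqref{eq:pl} with the term for subject $i$
removed. The score is
\[
\CV=\frac1n\sum_{i=1}^n\|y_i-X_i\hat\beta^{[-i]}\|^2 .
\]
We stack the $y_i,\mu_i,\eps_i,X_i$ into $Y,\mu,\eps,X$, and put
$W=\diag(W_1,\dots,W_n)$ and $\Sigma=\diag(\Sigma_1,\dots,\Sigma_n)$.
Subscripts $i,j$ refer to blocks of subjects, and dependence on $(W,\lambda)$
is suppressed. We write $\|\cdot\|$ for the Euclidean or operator norm,
$\|M\|_*$ for the sum of the singular values of $M$, and $\preceq$ for the
positive semidefinite order. For a random vector $v$, put
$\nL{v}=(E\|v\|^2)^{1/2}$.

\subsection{Heuristic outline}

Let $d$ and $\cd$ be the errors of the full fit and of the leave-subject-out
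fit, with blocks
\[
d_i=X_i\hat\beta-\mu_i,\qquad \cd_i=X_i\hat\beta^{[-i]}-\mu_i .
\]
Then
\begin{equation}\label{eq:cv}
n\,\CV=\|\eps-\cd\|^2=\|\eps\|^2+\|\cd\|^2-2\eps^T\cd .
\end{equation}
The cross term has mean exactly zero, because $\cd_i$ does not involve
$\eps_i$. So the score will track $\|d\|^2$ provided that $\cd$ is close to
$d$ and the cross term has small variance.

\subsection{Loss function}

As in \citet{XH12}, the matrix $G=X^TW^{-1}X+\sum_k\lambda_kS_k$ is taken to
be invertible. Then $X\hat\beta=AY$ with $A=XG^{-1}X^TW^{-1}$, and
$d=b+A\eps$ with $b=(A-I)\mu$. The loss and the risk are
\[
L=\frac1n\|d\|^2,\qquad
R=EL=\frac1n\|b\|^2+\frac1n\tr(A^TA\Sigma).
\]
If $\Sigma$ were known, one could use the Mallows-type criterion
\[
U=\frac1n\|(I-A)Y\|^2+\frac2n\tr(A\Sigma).
\]
Since $(I-A)Y=\eps-d$ and $E\eps^Td=\tr(A\Sigma)$, it satisfies
\begin{equation}\label{eq:U}
nU=\|\eps\|^2+\|d\|^2-2(\eps^Td-E\eps^Td).
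\end{equation}

\subsection{Regularity conditions}

Following \citet{XH12}, define
\[
\tA=W^{-1/2}AW^{1/2}=W^{-1/2}XG^{-1}X^TW^{-1/2},\qquad
\xi=\lmax(\Sigma W^{-1})\lmax(W).
\]
The matrix $\tA$ is symmetric, and $X^TW^{-1}X\preceq G$ gives
$\tA^2\preceq\tA$. Hence
\begin{equation}\label{eq:order}
0\preceq\tA^2\preceq\tA\preceq I .
\end{equation}
The leverage of subject $i$ is $h_i=\tr(A_{ii})=\tr(\tA_{ii})$, and the
average leverage is $\bar h=\tr(A)/n$. In this notation their five conditions
are as follows.

\begin{condition}
There is a constant $K$ such that $E(u^T\Sigma_i^{-1/2}\eps_i)^4\le K$ for all
$i$ and all unit vectors $u$. (Necessarily $K\ge1$.)
\end{condition}
\begin{condition}
(i) $\max_ih_i=O(\bar h)=o(1)$; (ii) $\max_i\tr\{(\tA^2)_{ii}\}=o(1)$.
\end{condition}
\begin{condition}
$\xi/n=o(R)$.
\end{condition}
\begin{condition}
$\xi\bar h^2=o\{n^{-1}\tr(A^TA\Sigma)\}$.
\end{condition}
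\begin{condition}
$\lmax(W)\lmax(W^{-1})\bar h^2=o(1)$.
\end{condition}

Conditions 2--5 enter our proof only through the number $\eta>0$ defined by
\begin{equation}\label{eq:eta}
\eta^2=\max\Bigl\{\frac{\xi}{nR},\ \ \frac{\xi}{nR}\sum_{i=1}^nh_i^2,\ \
\max_i\|A_{ii}\|^2\Bigr\}.
\end{equation}
Given Condition 2(i), Conditions 3, 4 and 5 make the first, second and third
entries tend to zero, respectively. This is checked in the Appendix.

\subsection{An example: Regression splines with unbalanced leverages}

The requirement $\eta\to0$ is strictly weaker than Conditions 2--5. Take
$\lambda=0$ and $p$ basis functions, and let the eigenvalues of $W$ and
$\Sigma$ lie in a fixed interval $[c_1,c_2]$ with $c_1>0$. Then $A^2=A$, so
$\tr(A^TA)\ge\tr(A^2)=p$ and $nR\ge c_1p$. With $h=\max_ih_i$, we also have
$\sum_ih_i^2\le ph$ and $\|A_{ii}\|^2\le(c_2/c_1)h^2$. Thus $\eta\to0$ whenever
$p\to\infty$ and $h\to0$. The ratio $h/\bar h$, which Condition 2(i) keeps
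bounded, may diverge. It does so, for instance, when $n_i=1$, $W=I$ and the
fit is piecewise constant, with one bin of about $\log n$ subjects and all
other bins of about $\sqrt n$ subjects.

\subsection{Optimality of leave-subject-out CV}

We first state a finite-sample bound.

\begin{theorem}\label{thm:finite}
If $\eta\le1/2$, then every $\hat\beta^{[-i]}$ is uniquely defined and
\begin{equation}\label{eq:a}
E\bigl|\CV-L-n^{-1}\eps^T\eps\bigr|\le25\,\eta R .
\end{equation}
If Condition 1 also holds, then
\begin{equation}\label{eq:b}
E\bigl|U-L-n^{-1}\eps^T\eps\bigr|\le4\sqrt K\,\eta R,
\qquad
E|L-R|\le4\sqrt K\,\eta R .
\end{equation}
\end{theorem}

The main theorem of \citet{XH12} follows by Markov's inequality.

\begin{theorem}[Xu and Huang]\label{thm:main}
Let $W$ be predetermined and $\lambda$ nonrandom, and assume Conditions 1--5.
Then, as $n\to\infty$,
\[
\CV-U=o_p(L)\qquad\text{and}\qquad \CV-L-n^{-1}\eps^T\eps=o_p(L).
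\]
\end{theorem}

\begin{remark}
Condition 1 and $\eta\to0$ suffice for Theorem~\ref{thm:main}, and both
remainders are then $O_p(\eta L)$. The bound \eqref{eq:a} needs only second
moments. The proof of \eqref{eq:b} does not use the third entry of
\eqref{eq:eta}. It therefore also gives Theorem~2.1 of \citet{XH12}, namely
that $L-R=o_p(R)$ and $U-L-n^{-1}\eps^T\eps=o_p(L)$ under Conditions 1--4.
\end{remark}

\begin{remark}
Like the original result, Theorem~\ref{thm:main} concerns one pair
$(W,\lambda)$ for each $n$. It makes no claim of uniformity over a family of
tuning parameters.
\end{remark}

\section{Computational forms of the criterion}\label{sec:comp}

\subsection{Shortcut formula}

The following deletion identity is the block form of the leaving-out-one lemma
of \citet{CW79}.

\begin{lemma}\label{lem:del}
If $\|A_{ii}\|<1$, then $\hat\beta^{[-i]}$ is unique, is a linear function of
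$(y_j)_{j\ne i}$, and satisfies
\begin{equation}\label{eq:del}
d_i-\cd_i=A_{ii}(\eps_i-\cd_i).
\end{equation}
\end{lemma}

Put $\hat e=(I-A)Y$. Solving \eqref{eq:del} gives
$\eps_i-\cd_i=(I-A_{ii})^{-1}\hat e_i$, which is the shortcut formula of
\citet[Lemma~3.1]{XH12}. We use only the unsolved form.

\subsection{The approximate criterion}

For fast computation, \citet{XH12} introduced
\[
\CV^*=\frac1n\|\hat e\|^2+\frac2n\sum_{i=1}^n\hat e_i^TA_{ii}\hat e_i .
\]
This criterion plays no part in our proof of Theorem~\ref{thm:main}, but the
same estimates show that it is very close to $\CV$.

\begin{theorem}\label{thm:star}
If $\eta\le1/2$, then $E|\CV-\CV^*|\le31\,\eta^2R$.
\end{theorem}

Together with Theorem~\ref{thm:finite}, this gives
$\CV^*-L-n^{-1}\eps^T\eps=o_p(L)$ under Conditions 1--5, which is their
Theorem~3.1.

\appendix
\section*{Appendix: Technical proofs}
\setcounter{section}{1}
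\setcounter{lemma}{0}

We prove the two lemmas first and then the three theorems. The variance bound
below is a variant of Lemma~A.4 of \citet{XH12} that includes the linear term
and uses the trace norm in place of their envelope matrices. The separation of
diagonal from off-diagonal blocks in its proof is standard; see, for example,
\citet{BVZ21}.

\begin{lemma}\label{lem:var}
Let $z$ have independent blocks $z_i$ with $Ez_i=0$ and $\cov(z_i)\preceq I$.
Let $f=c+Mz$, where the vector $c$ and the square matrix $M$ are nonrandom.
\begin{enumerate}
\item[(i)] If $M_{ii}=0$ for all $i$, then $\nL{z^Tf}\le\sqrt2\,\nL f$.
\item[(ii)] If $E(u^Tz_i)^4\le K$ for all $i$ and all unit vectors $u$, then
the standard deviation of $z^Tf$ satisfies
\[
\sd(z^Tf)\le\sqrt2\,\nL f+\Bigl(K\sum_i\|M_{ii}\|_*^2\Bigr)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z^Tf=T+\sum_iz_i^TM_{ii}z_i$, where
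\[
T=\sum_ic_i^Tz_i+\sum_{i<j}(z_i^TM_{ij}z_j+z_j^TM_{ji}z_i).
\]
For any two distinct summands of $T$, some $z_k$ occurs linearly in one and is
absent from the other, so they are orthogonal. For $i\ne j$, conditioning on
$z_j$ gives $E(z_i^TM_{ij}z_j)^2\le E\|M_{ij}z_j\|^2$. Hence
\[
ET^2\le\|c\|^2+2\sum_{i\ne j}E\|M_{ij}z_j\|^2
\le2\Bigl(\|c\|^2+\sum_{i,j}E\|M_{ij}z_j\|^2\Bigr)=2\nL f^2 ,
\]
which proves (i). For (ii), take a singular value decomposition
$M_{ii}=\sum_k\sigma_ku_kv_k^T$. The triangle and Cauchy--Schwarz inequalities
give
\[
\nL{z_i^TM_{ii}z_i}\le\sum_k\sigma_k\nL{(u_k^Tz_i)(v_k^Tz_i)}
\le\sqrt K\,\|M_{ii}\|_* .
\]
These $n$ diagonal terms are independent, so their sum has variance at most
$K\sum_i\|M_{ii}\|_*^2$. The triangle inequality for $\sd$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:del}]
The normal equations without subject $i$ are
\[
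(G-X_i^TW_i^{-1}X_i)\hat\beta^{[-i]}=\sum_{j\ne i}X_j^TW_j^{-1}y_j .
\]
If $v$ is a null vector of the matrix on the left, then
$v=G^{-1}X_i^TW_i^{-1}X_iv$. So $X_iv=A_{ii}X_iv$, which forces $X_iv=0$ and
then $v=0$. The matrix is therefore invertible. Subtracting these equations
from $G\hat\beta=X^TW^{-1}Y$ gives
$G(\hat\beta-\hat\beta^{[-i]})=X_i^TW_i^{-1}(y_i-X_i\hat\beta^{[-i]})$.
Multiplication by $X_iG^{-1}$ yields \eqref{eq:del}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
\emph{Step 1: Rescaling.} Replacing $(W,\lambda)$ by $(W/w,w\lambda)$, with
$w>0$, changes neither the fits nor $\xi$. Multiplying $Y$ by $t>0$ multiplies
$\xi$ and both sides of each claimed inequality by $t^2$, and leaves $\eta$
and $K$ unchanged. So we may assume $\lmax(W)=\lmax(\Sigma W^{-1})=1$. Then
$\Sigma\preceq W\preceq I$ and $\xi=1$. Put $s=\nL d=\sqrt{nR}$ and
$D=\diag(A_{11},\dots,A_{nn})$. By \eqref{eq:eta},
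\begin{equation}\label{eq:norm}
s\le\eta s^2,\qquad \sum_ih_i^2\le\eta^2s^2,\qquad \|D\|\le\eta .
\end{equation}
The vector $z=W^{-1/2}\eps$ has independent centered blocks with
$\cov(z_i)\preceq I$, and $d=b+W^{1/2}\tA z$.

\emph{Step 2: Proof of \eqref{eq:a}.} Since
$A_{ii}\eps_i=W_i^{1/2}\tA_{ii}z_i$ and $\tA_{ii}\succeq0$,
\[
\nL{D\eps}^2\le\sum_i\tr\{(\tA_{ii})^2\}\le\sum_ih_i^2\le\eta^2s^2 .
\]
Lemma~\ref{lem:del} applies because $\|D\|\le1/2$. It shows that $g=d-\cd$ is
square integrable and satisfies $g=D(\eps-d+g)$. Therefore
$\nL g\le\eta s+\eta s+\frac12\nL g$, and so
\begin{equation}\label{eq:close}
\nL g\le4\eta s,\qquad \nL{\cd}\le s+\nL g\le3s .
\end{equation}
The $i$th block of $f=W^{1/2}\cd$ is affine in $z$ and does not involve $z_i$.
Lemma~\ref{lem:var}(i) thus gives $E|\eps^T\cd|=E|z^Tf|\le3\sqrt2\,s$. By
\eqref{eq:cv}, the Cauchy--Schwarz inequality and \eqref{eq:norm},
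\[
E\bigl|n\,\CV-nL-\|\eps\|^2\bigr|
=E\bigl|g^T(d+\cd)+2\eps^T\cd\bigr|
\le4\eta s\cdot4s+6\sqrt2\,s\le25\,\eta s^2 .
\]

\emph{Step 3: Proof of \eqref{eq:b}.} For a unit vector $u$, Condition 1 gives
$E(u^Tz_i)^4\le K\{E(u^Tz_i)^2\}^2\le K$. We apply Lemma~\ref{lem:var}(ii) to
\begin{align*}
\eps^Td&=z^T\{W^{1/2}d\},
 & M&=W\tA, & \nL f&\le s,\\
\|d\|^2-\|b\|^2&=z^T\{\tA W^{1/2}(d+b)\},
 & M&=\tA W\tA, & \nL f&\le2s,
\end{align*}
where $f$ is the vector in braces and we have used \eqref{eq:order} and
$\|b\|\le s$. In both cases $\|M_{ii}\|_*\le h_i$. In the first,
$\|W_i\tA_{ii}\|_*\le\|W_i\|\,\|\tA_{ii}\|_*\le h_i$. In the second,
$0\preceq M\preceq\tA^2\preceq\tA$, so $\|M_{ii}\|_*=\tr(M_{ii})\le h_i$. As
$\sum_ih_i^2\le s^2/4$, both $2\sd(\eps^Td)$ and $\sd(\|d\|^2)$ are at most
\[
(2\sqrt2+\sqrt K)\,s\le4\sqrt K\,\eta s^2 .
\]
By \eqref{eq:U} and $E\|d\|^2=nR$, this proves \eqref{eq:b}.
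\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first entry of \eqref{eq:eta} tends to zero by Condition 3. The second is
$O(\xi\bar h^2/R)$ by Condition 2(i), and tends to zero by Condition 4 because
$R\ge n^{-1}\tr(A^TA\Sigma)$. Since $A_{ii}=W_i^{1/2}\tA_{ii}W_i^{-1/2}$, the
third is at most $\lmax(W)\lmax(W^{-1})\max_ih_i^2$, which tends to zero by
Conditions 2(i) and 5. Thus $\eta\to0$.

By Theorem~\ref{thm:finite} and Markov's inequality, the three quantities
\[
\CV-L-n^{-1}\eps^T\eps,\qquad U-L-n^{-1}\eps^T\eps,\qquad L-R
\]
are $o_p(R)$. In particular $L/R\to1$ in probability, so the first two are
$o_p(L)$. Their difference is $\CV-U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Rescale as in Step 1. We have $n\,\CV=\|\hat e+g\|^2$, $\hat e=\eps-d$ and
$g=D(\hat e+g)=D(\eps-\cd)$. Hence
\[
n(\CV-\CV^*)=\|g\|^2+2\hat e^TDg
=\|g\|^2-2d^TDg+2\eps^TD^2\eps-2\eps^TD^2\cd .
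\]
By \eqref{eq:close}, the first two terms have mean absolute values at most
$16\eta^2s^2$ and $8\eta^2s^2$. Both $z_i$ and $W_iz_i$ have covariance at most
$I$, so the Cauchy--Schwarz inequality gives
\[
E|\eps^TD^2\eps|\le\sum_iE\bigl|(\tA_{ii}W_iz_i)^T(\tA_{ii}z_i)\bigr|
\le\sum_ih_i^2\le\eta^2s^2 .
\]
Finally, Lemma~\ref{lem:var}(i) with $f=W^{1/2}D^2\cd$ gives
$2E|\eps^TD^2\cd|\le6\sqrt2\,\eta^2s\le5\eta^2s^2$, because $s\ge1/\eta\ge2$.
The four contributions add up to $31\eta^2s^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andrews(1991)]{An91}
Andrews, D. W. K. (1991). Asymptotic optimality of generalized $C_L$,
cross-validation, and generalized cross-validation in regression with
heteroskedastic errors. \emph{J. Econometrics} \textbf{47} 359--377.

\bibitem[Bryson et~al.(2021)]{BVZ21}
Bryson, J., Vershynin, R. and Zhao, H. (2021). Marchenko--Pastur law with
relaxed independence conditions. \emph{Random Matrices Theory Appl.}
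\textbf{10}. arXiv:1912.12724.

\bibitem[Craven and Wahba(1979)]{CW79}
Craven, P. and Wahba, G. (1979). Smoothing noisy data with spline functions.
\emph{Numer. Math.} \textbf{31} 377--403.

\bibitem[Gao et~al.(2016)]{GZWZ16}
Gao, Y., Zhang, X., Wang, S. and Zou, G. (2016). Model averaging based on
leave-subject-out cross-validation. \emph{J. Econometrics} \textbf{192}
139--151.

\bibitem[Hansen and Racine(2012)]{HR12}
Hansen, B. E. and Racine, J. S. (2012). Jackknife model averaging.
\emph{J. Econometrics} \textbf{167} 38--46.

\bibitem[Koles\'ar et~al.(2026)]{KMWZ26}
Koles\'ar, M., Min, P., Wang, W. and Zhang, Y. (2026). Cluster-robust
inference for quadratic forms. arXiv:2602.13537.

\bibitem[Li(1987)]{Li87}
Li, K.-C. (1987). Asymptotic optimality for $C_p$, $C_L$, cross-validation and
generalized cross-validation: Discrete index set. \emph{Ann. Statist.}
\textbf{15} 958--975.

\bibitem[Rice and Silverman(1991)]{RS91}
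Rice, J. A. and Silverman, B. W. (1991). Estimating the mean and covariance
structure nonparametrically when the data are curves. \emph{J. Roy. Statist.
Soc. Ser. B} \textbf{53} 233--243.

\bibitem[Shimizu(2024)]{Sh24}
Shimizu, Y. (2024). Nonparametric regression under cluster sampling.
arXiv:2403.04766.

\bibitem[Xu and Huang(2012)]{XH12}
Xu, G. and Huang, J. Z. (2012). Asymptotic optimality and efficient
computation of the leave-subject-out cross-validation. \emph{Ann. Statist.}
\textbf{40} 3003--3030. arXiv:1302.4607.

\end{thebibliography}
\end{document}
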